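\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Oscillating harmonic functions of the fractional Laplacian\\ in arbitrary open sets\footnote{MSC2020: 31B25, 31C35 (primary); 35R11, 60J45 (secondary). Key words and phrases: fractional Laplacian, Martin kernel, Poisson kernel, approximation in the mean.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
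\maketitle

\begin{abstract}
We describe all harmonic functions of the fractional Laplacian in an arbitrary open set, with no assumption on their sign. In Lipschitz sets we show that they are parametrized by their exterior values and one classical harmonic function.
\end{abstract}

\section{Introduction and main results}

Let $d\ge2$ and $0<\alpha<2$. We fix a nonempty open set $D\subset\Rd$ and put $F=\Rd\setminus D$,
\[
w(x)=(1+|x|)^{-d-\alpha},\qquad \|u\|=\int_\Rd|u(x)|\,w(x)\,dx .
\]
A function $u$ on $\Rd$ is \emph{$\alpha$-harmonic} in $D$ if $\|u\|<\infty$, which is needed for $\Delta^{\alpha/2}u$ to be defined, and $\Delta^{\alpha/2}u=0$ in $D$ in the sense of distributions. Such functions form a Banach space $\cH$. Those which vanish on $F$ are called \emph{singular} and form a closed subspace $\cS$. Functions equal almost everywhere are identified.

The nonnegative elements of $\cH$ are known. After the results of \cite{B99,CS} for Lipschitz sets and \cite{SW} for $\kappa$-fat sets, Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} proved for every $D$ that they are given by
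\begin{equation}\label{eq:pos}
u(x)=\int_F P(x,y)u(y)\,dy+\int_{\partial_MD}M(x,y)\,\mu(dy),\qquad x\in D .
\end{equation}
Here $P$ is the Poisson kernel, $M$ is the Martin kernel, and $\mu\ge0$ is a finite measure on the set $\partial_MD$ of accessible boundary points (see Section~\ref{sec:nonneg}). In their study of the Martin kernel of narrow cones, Bogdan, Siudeja and St\'os \cite[Section~1]{BSS} posed the problem of understanding the \emph{oscillating}, that is sign-changing, $\alpha$-harmonic functions. We solve this problem here.

Formula \eqref{eq:pos} with signed $u$ and $\mu$ does not give the answer, even for the unit ball. There $\cS$ contains $(1-|x|^2)^{\alpha/2-1}h(x)$ for every classical harmonic $h$ which makes the product integrable, and such $h$ need not be the Poisson integral of a measure. Moreover, the exterior datum $(|y|^2-1)^{\alpha/2-1}\one_{1<|y|<2}$ is integrable, but its Poisson integral diverges. Earlier work on signed solutions imposes conditions on the solution, the data or the set. Hardy spaces are studied in \cite{MR,BDL}. Boundary value problems in smooth sets are solved in \cite{Ab} for measure data and in \cite{Gr} in scales of function spaces. For bounded Lipschitz sets, \cite{CFR} proves solvability for exterior data in weighted $L^q$ spaces, with control of the nontangential maximal function. To our knowledge, no description of the whole of $\cH$ was available for Lipschitz sets, let alone for general ones.

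Let $\cM\subset\cS$ be the closed linear span of the Martin kernels $M(\cdot,y)$, $y\in\partial_MD$. We call $y\in F\cup\{\infty\}$ a \emph{slit point} if the part of $F\cup\{\infty\}$ in some neighborhood of $y$ is contained in a $C^1$ hypersurface (for $y=\infty$, after an inversion). Bounded Lipschitz sets and circular cones have no slit points. For $\alpha>1$ and a slit point $y$ we consider the \emph{dipoles}
\begin{equation}\label{eq:dip}
n_{y,j}(x)=(x_j-y_j)|x-y|^{\alpha-d-2}\quad\mbox{if }y\ne\infty,\qquad n_{\infty,j}(x)=x_j,\qquad j=1,\ldots,d .
\end{equation}

\begin{theorem}\label{thm:main}
There is a measurable kernel $Q(x,y)$, defined for $x\in D$ and almost all $y\in F$, such that $P(\cdot,y)-Q(\cdot,y)$ is a finite linear combination of Martin kernels and
\begin{equation}\label{eq:Q}
\int_D|Q(x,y)|\,w(x)\,dx\le Cw(y).
\end{equation}
For $g\in L^1(F,w)$ let $Q[g]=\int_FQ(\cdot,y)g(y)\,dy$ on $D$ and $Q[g]=g$ on $F$.
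\begin{enumerate}
\item[\rm(i)] $Q[g]$ is $\alpha$-harmonic in $D$ for every $g\in L^1(F,w)$.
\item[\rm(ii)] Suppose that $\alpha\le1$, or that there are no slit points. Then $\cS=\cM$, and the functions $\alpha$-harmonic in $D$ are exactly
\[
u=Q[g]+m,\qquad g\in L^1(F,w),\quad m\in\cM .
\]
The pair $(g,m)$ is unique, and $\|u\|$ is comparable to $\|g\|+\|m\|$.
\item[\rm(iii)] If $\alpha>1$, then for every $D$ the conclusions of {\rm(ii)} hold with $\cM$ replaced by the closed linear span of the Martin kernels and of the functions $n_{y,j}-Q[n_{y,j}|_F]$, where $y$ runs through the slit points.
\end{enumerate}
If $D$ contains the unit ball, then the constants depend only on $d$ and $\alpha$.
\end{theorem}

Thus the Dirichlet problem is solvable in every open set and for all exterior data for which it makes sense. The Poisson integral may diverge, but the divergence can always be cancelled by Martin kernels. The dipoles cannot be omitted in (iii). For instance, if $D=\Rd\setminus\{0\}$, then $\cM$ is spanned by $1$ and $|x|^{\alpha-d}$.

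Under a mild geometric condition we identify $\cS$ with a classical function space. Recall that $D$ is \emph{$\kappa$-fat} if there are $\kappa\in(0,1)$ and $r_0>0$ such that $D\cap B(y,r)$ contains a ball of radius $\kappa r$ whenever $y\in\partial D$ and $0<r\le r_0$. Let $\alpha'=2-\alpha$. We denote by $I_{\alpha'}$ the Riesz potential of order $\alpha'$, and by $B^{\alpha'}_{1,1}(D)$ the space of restrictions to $D$ of functions in the Besov space $B^{\alpha'}_{1,1}(\Rd)$. For $z\notin\overline D$, let $\omega^z$ be the hitting distribution of $\overline D$ for the isotropic $\alpha'$-stable process started at $z$.

\begin{theorem}\label{thm:fat}
If $D$ is bounded and $\kappa$-fat, then $u\mapsto h=(I_{\alpha'}u)|_D$ is an isomorphism of $\cS$ onto
\[
\{h\in B^{\alpha'}_{1,1}(D):\ \Delta h=0\mbox{ in }D\}.
\]
The inverse is given by $u=(-\Delta)^{\alpha'/2}H$, where $H=h$ on $D$ and $H(z)=\int_Dh\,d\omega^z$ for $z\notin\overline D$.
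\end{theorem}

In such sets an $\alpha$-harmonic function therefore amounts to two independent data: an integrable function outside and a classical harmonic function inside. A Kelvin transform with exterior center maps a circular cone onto a bounded Lipschitz set, so this also parametrizes all $\alpha$-harmonic functions in the cones of \cite{BSS}.

Our method rests on the composition formula $(-\Delta)^{\alpha'/2}(-\Delta)^{\alpha/2}=-\Delta$ of M.~Riesz. It shows that the fractional Laplacian of a test function in $D$ is $\alpha'$-harmonic in the interior of $F$. By duality, a point mass in the interior of $F$ minus its $\alpha'$-harmonic measure is $\alpha$-harmonic in $D$. This signed measure has small norm, while the Poisson kernel with the same outer charge may have a very large one. Their difference is nonnegative, so \cite{BKK} applies to it. For the unit ball this is visible in the identity
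\[
\Big(\frac{1-|x|^2}{|y|^2-1}\Big)^{\alpha/2}\frac1{|x-y|^d}
+\Big(\frac{|y|^2-1}{1-|x|^2}\Big)^{\alpha'/2}\frac1{|x-y|^d}
=\frac{(1-|x|^2)^{\alpha/2-1}}{(|y|^2-1)^{\alpha/2}}\,\frac{|y|^2-|x|^2}{|x-y|^d},
\]
whose right-hand side is a Martin integral. A similar identity for balls and higher orders appears in \cite[Proposition~3.1]{AJS}.

The second ingredient is the density in $\cH$ of Riesz kernels (and dipoles) with poles in $F\cup\{\infty\}$. This is a nonlocal counterpart of the $L^1$ approximation theorems of Bers \cite{Be}, Hedberg \cite{He} and Sakai \cite{Sa}, and we follow their duality scheme. For $\alpha=1$ we borrow the logarithmic averaging of Ahlfors \cite{Ah}, but the nonlocal tails also require a reflection argument. For Theorem~\ref{thm:fat} we prove in addition that singular $\alpha$-harmonic functions are automatically smoother than general integrable functions: they belong to $B^0_{1,1}(\Rd)$.

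Section~\ref{sec:main} contains the preliminaries, the key lemmas and the proofs of both theorems. The lemmas are proved in Section~\ref{sec:tech}. There we also derive the following regularity result, in which $G$ is the Green function of $D$. For smooth $D$ its hypothesis says that the fractional normal derivative of the Green potential vanishes on $\partial D$.

\begin{corollary}\label{cor:reg}
Let $D$ be any nonempty open set. Suppose that $|f|\le w$ on $D$ and $\int_DM(x,y)f(x)\,dx=0$ for all $y\in\partial_MD$. Let $v=\int_DG(\cdot,z)f(z)\,dz$ on $D$ and $v=0$ on $F$. Then $\Delta^{\alpha/2}v$ is a function on the whole of $\Rd$, and $|\Delta^{\alpha/2}v|\le Cw$.
\end{corollary}

Some questions remain open. Our exterior data are functions, and it would be interesting to know which signed measures on $F$ may replace them. For general $D$ we describe $\cS$ as the closed span of an explicit family, and we do not know a substitute for the Besov norm of Theorem~\ref{thm:fat}. Finally, the composition formula has no obvious analogue for anisotropic stable operators, which are not treated here.

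\section{Structure of $\alpha$-harmonic functions}\label{sec:main}

\subsection{Nonnegative harmonic functions}\label{sec:nonneg}

Translations and dilations replace $\|\cdot\|$ by an equivalent norm, so we assume from now on that $B(0,1)\subset D$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants depend only on $d$ and $\alpha$, except that for $\kappa$-fat sets they may also depend on $D$. Kernels defined on $D$ are extended by zero to $F$, and $\ve_y$ is the Dirac measure at $y$.

Let $L=-\Delta^{\alpha/2}$ and let $\nu(x)=c|x|^{-d-\alpha}$ be its L\'evy density. Thus $L\varphi=-\varphi*\nu$ off the support of $\varphi$. We write $I=I_\alpha$ both for the Riesz kernel $c|x|^{\alpha-d}$ and for the convolution with it. If $\varphi$ is supported in $B(y,2r)$ and $|\nabla^k\varphi|\le Ar^{\alpha-k}$ for $k=0,1,2$, then by scaling
\begin{equation}\label{eq:bump}
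|L\varphi(z)|\lesssim A\,(1+|z-y|/r)^{-d-\alpha},\qquad z\in\Rd .
\end{equation}
We shall also use the following elementary fact. If the points $y_i$ are $r$-separated, $t_i=1+|z-y_i|/r$, and all $t_i\ge t\geq 1$, then
\begin{equation}\label{eq:sum}
\sum_it_i^{-d-s}\le C_s\,t^{-s},\qquad s>0 .
\end{equation}

A signed measure $m$ with $\int w\,d|m|<\infty$ is called $\alpha$-harmonic in $D$ if $\int L\varphi\,dm=0$ for all $\varphi\in C_c^\infty(D)$. Its restriction to $F$ is its \emph{outer charge}. The definition is equivalent to the mean value property used in \cite{BKK}, and $m$ has a smooth density on $D$. For functions this is \cite[Theorem~3.9]{BB}, and for measures it follows by mollification.

For an open set $U$ let $G_U$ be its Green function and $s_U=\int G_U(\cdot,z)\,dz$. We put $G=G_D$ and
\[
P(x,y)=\int_DG(x,z)\nu(z-y)\,dz,\qquad M(x,y)=\lim_{D\ni z\to y}\frac{G(x,z)}{G(0,z)} .
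\]
A point $y\in F$ is \emph{accessible} if $\int s_{D\cap B(y,1)}(z)\nu(z-y)\,dz=\infty$, and $\infty$ is accessible if $s_D\equiv\infty$ on $D$. The set of accessible points is $\partial_MD\subset\partial D\cup\{\infty\}$. We rely on the following results, see \cite[Lemma~1, Theorems~2 and~3]{BKK}.
\begin{enumerate}
\item[(A)] The limit $M(x,y)$ exists for all $y\in\partial D$, and for $y=\infty$ if $D$ is unbounded. If $y$ is accessible, then $M(\cdot,y)\in\cS$.
\item[(B)] If $y\in F$ is inaccessible, then $\ve_y+P(x,y)\,dx$ is $\alpha$-harmonic in $D$. If also $y\in\partial D$, then $M(\cdot,y)=P(\cdot,y)/P(0,y)$.
\item[(C)] Let a nonnegative $\alpha$-harmonic measure have density $u$ on $D$ and outer charge $\lambda$. Then $\lambda$ is carried by the inaccessible points, and for some finite measure $\mu\ge0$,
\[
u=\int_FP(\cdot,y)\,\lambda(dy)+\int_{\partial_MD}M(\cdot,y)\,\mu(dy)\quad\mbox{on }D .
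\]
\end{enumerate}
By Tonelli's theorem both integrals in (C) are Bochner integrals in $L^1(w)$, so the second one belongs to $\cM$. Applying (C) to the constant function $1$, we see that almost every $y\in F$ is inaccessible. By (A), $M(x,\cdot)$ is continuous on $\partial D$. Finally, a boundary point touched by a ball contained in $D$ is accessible, because $s_{B(a,r)}(x)=c(r^2-|x-a|^2)_+^{\alpha/2}$. Hence the accessible points are dense in $\partial D$.

\subsection{Inversion}

For $x\neq0$ we let
\[
Tx=x/|x|^2,\qquad Ku(x)=|x|^{\alpha-d}u(Tx),\qquad f^\sharp(x)=|x|^{-d-\alpha}f(Tx).
\]
All three maps are involutions, and $w^\sharp=w$. Suppose that $\|u\|<\infty$ and $|f|\le Cw$. Since $|Tx-Ty|=|x-y|/(|x||y|)$, a change of variables gives
\begin{equation}\label{eq:kelvin}
\|Ku\|=\|u\|,\qquad\int uf^\sharp=\int(Ku)f,\qquad If^\sharp=K(If),
\end{equation}
cf.\ \cite{BZ}. In particular, $L(K\varphi)=(L\varphi)^\sharp$ for $\varphi\in C_c^\infty(\Rd)$. The function $If^\sharp$ is continuous on $\Rd$, and it is $C^1$ if $\alpha>1$. The same change of variables shows that
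\begin{equation}\label{eq:origin}
If^\sharp(0)=c\int f(x)\,dx,\qquad\mbox{and}\qquad\nabla If^\sharp(0)=c'\int xf(x)\,dx\quad\mbox{if }\alpha>1 .
\end{equation}
We define
\[
E=T(F)\cup\{0\}.
\]
This is a compact subset of the closed unit ball, and its point $0$ represents $\infty$.

\subsection{Main estimates}

We first measure how far the Poisson kernel is from the Martin kernels. Let
\[
[u]=\inf_{m\in\cM}\|u-m\| ,
\]
which is a continuous seminorm on $L^1(w)$.

\begin{lemma}\label{lem:bdry}
If $y\in\partial D$ is inaccessible, then $[P(\cdot,y)]\lesssim w(y)$.
\end{lemma}

\begin{lemma}\label{lem:sweep}
For each $y\in\Int F$ there is a measure $\eta_y\ge0$ on $\overline D$ such that $\int w\,d\eta_y\lesssim w(y)$ and $\ve_y-\eta_y$ is $\alpha$-harmonic in $D$.
\end{lemma}

\noindent
These lemmas are proved in Sections~\ref{sec:bdry} and~\ref{sec:sweep}.

\begin{proposition}\label{prop:poisson}
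For every inaccessible $y\in F$ we have $[P(\cdot,y)]\lesssim w(y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bdry} we may assume that $y\in\Int F$. Subtracting $\ve_y-\eta_y$ from the measure in (B), we find that $P(x,y)\,dx+\eta_y$ is $\alpha$-harmonic in $D$. This measure is nonnegative, and its outer charge is $\lambda=\eta_y|_{\partial D}$. Let $q$ be the density of $\eta_y$ on $D$. By (C), $\lambda$ is carried by the inaccessible points of $\partial D$, and
\[
P(\cdot,y)+q-\int_{\partial D}P(\cdot,z)\,\lambda(dz)\in\cM .
\]
Lemma~\ref{lem:bdry} now gives
\[
[P(\cdot,y)]\le\|q\|+\int_{\partial D}[P(\cdot,z)]\,\lambda(dz)\lesssim\int w\,d\eta_y\lesssim w(y).\qedhere
\]
\end{proof}

The next lemma, proved in Section~\ref{sec:cut}, removes a potential from a neighborhood of $E$.

\begin{lemma}\label{lem:cut}
Let $|f|\le w$ and $v=If$. Assume that $v=0$ on $E$ and, if $\alpha>1$, that $\nabla v=0$ on $E$. Then there are continuous functions $v_n$ supported in $\overline{B(0,2)}$ such that $v_n=v$ in a neighborhood of $E$, $v_n\to0$ uniformly, and $|Lv_n|\lesssim w$ on $\Rd$.
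\end{lemma}

\begin{proposition}\label{prop:dense}
Let $\mathcal R$ consist of the constant $1$, the functions $I(\cdot-y)$ with $y\in F$ and, if $\alpha>1$, the dipoles \eqref{eq:dip} at the slit points. Then the linear span of $\mathcal R$ is dense in $\cH$.
\end{proposition}

\begin{proof}
The elements of $\mathcal R$ are $\alpha$-harmonic in $D$. Let $|f|\le w$ and $\int ef=0$ for all $e\in\mathcal R$. By the Hahn--Banach theorem it suffices to show that $\int uf=0$ for each $u\in\cH$.

Put $v=If^\sharp$. Since $If=0$ on $F$ and $\int f=0$, \eqref{eq:kelvin} and \eqref{eq:origin} give $v=0$ on $E$. Let $\alpha>1$. Orthogonality to the dipoles gives $\nabla v=0$ at those points of $E$ which correspond to slit points. At the other points of $E$ we also have $\nabla v=0$, for otherwise $E\subset\{v=0\}$ would locally lie in a $C^1$ hypersurface.

Take $v_n$ from Lemma~\ref{lem:cut} and let $f_n=Lv_n$, so that $v_n=If_n$. The continuous function
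\[
\varphi_n=I(f-f_n^\sharp)=K(v-v_n)
\]
vanishes near $F\cup\{\infty\}$, hence it has compact support in $D$. Its mollifications belong to $C_c^\infty(D)$. Their images under $L$ are dominated by $Cw$ and converge to $f-f_n^\sharp$ almost everywhere. Therefore
\[
\int uf=\int uf_n^\sharp=\int(Ku)f_n .
\]
We have $|f_n|\lesssim w$ and $f_n\to0$ in the sense of distributions. As $C_c^\infty(\Rd)$ is dense in $L^1(w)$, the last integral tends to zero.
\end{proof}

For $\kappa$-fat sets we need two more facts. They are proved in Sections~\ref{sec:besov} and~\ref{sec:hit}.

\begin{lemma}\label{lem:besov}
If $D$ is bounded and $\kappa$-fat, then $\|u\|_{B^0_{1,1}(\Rd)}\lesssim\|u\|_{L^1}$ for all $u\in\cS$.
\end{lemma}

\begin{lemma}\label{lem:hit}
If $D$ is bounded and $\kappa$-fat, then $\partial D$ has Lebesgue measure zero, and $\omega^z$ is absolutely continuous for every $z\notin\overline D$. In particular, $\omega^z$ is carried by $D$.
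\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a sequence $(m^k)$ of finite linear combinations of Martin kernels which is dense in $\cM$. Let $C$ exceed the constant of Proposition~\ref{prop:poisson}. For inaccessible $y\in F$ let $m_y$ be the first term of the sequence with $\|P(\cdot,y)-m^k\|\le Cw(y)$, and define
\[
Q(x,y)=P(x,y)-m_y(x).
\]
The kernel is measurable, it is defined for almost all $y\in F$, and it satisfies \eqref{eq:Q}. Hence $\|Q[g]\|\lesssim\|g\|$. By (A) and (B),
\[
\int_DQ(x,y)L\varphi(x)\,dx=-L\varphi(y),\qquad\varphi\in C_c^\infty(D).
\]
Integrating against $g(y)\,dy$ we obtain (i).

It follows that $\Pi u=u-Q[u|_F]$ is a bounded projection of $\cH$ onto $\cS$. If $u\in\cH$ is nonnegative, then by (C),
\begin{equation}\label{eq:proj}
\Pi u=\int_Fm_y\,u(y)\,dy+\int_{\partial_MD}M(\cdot,y)\,\mu(dy)\in\cM .
\end{equation}
The first term is a Bochner integral because $\|m_y\|\le\|P(\cdot,y)\|+Cw(y)$.

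By Proposition~\ref{prop:dense}, $\cS=\Pi\cH$ is the closed linear span of $\Pi\mathcal R$. The constant and the Riesz kernels are nonnegative, so $\Pi$ maps them into $\cM$. Since $\cM\subset\cS$, we get $\cS=\cM$ under the assumptions of (ii). In case (iii), $\cS$ is the closed span of $\cM$ and the functions $\Pi n_{y,j}$. In both cases the only possible decomposition of $u$ is $g=u|_F$, $m=\Pi u$, and the comparison of norms follows from the boundedness of $Q$. \qed

\subsection{Proof of Theorem~\ref{thm:fat}}

On $\cS$ the norm $\|\cdot\|$ is equivalent to that of $L^1$. For $\varphi\in C_c^\infty(\Rd)$ we have $L\varphi=I_{\alpha'}(-\Delta\varphi)$, and so
\[
\int uL\varphi=-\int(I_{\alpha'}u)\,\Delta\varphi,\qquad u\in L^1(\Rd).
\]
Thus $u\in L^1(\Rd)$ is $\alpha$-harmonic in $D$ if and only if $I_{\alpha'}u$ is classically harmonic in $D$.

Let $\Delta_j$, $j\ge0$, be the usual Littlewood--Paley operators. If $u\in\cS$, then $I_{\alpha'}\Delta_0u$ is smooth, with each derivative bounded by a multiple of $\|u\|_{L^1}$. For $j\ge1$ we have $\|I_{\alpha'}\Delta_ju\|_{L^1}\lesssim2^{-j\alpha'}\|\Delta_ju\|_{L^1}$. By Lemma~\ref{lem:besov}, the map $u\mapsto h$ is bounded from $\cS$ to $B^{\alpha'}_{1,1}(D)$.

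Let $U=\Rd\setminus\overline D$. The balayage property of $\omega^z$ \cite[Chapter~IV]{La} reads
\begin{equation}\label{eq:bal}
I_{\alpha'}(z-x)=\int I_{\alpha'}(a-x)\,\omega^z(da),\qquad z\in U,\ x\in D .
\end{equation}
If $u\in\cS$ and $H=I_{\alpha'}u$, then \eqref{eq:bal} and Lemma~\ref{lem:hit} give $H(z)=\int_Dh\,d\omega^z$ for $z\in U$. This proves the formula for the inverse, and also the injectivity.

Finally, let $h\in B^{\alpha'}_{1,1}(D)$ be harmonic. We extend it to a compactly supported $H_0\in B^{\alpha'}_{1,1}(\Rd)$. Then $u_0=(-\Delta)^{\alpha'/2}H_0\in L^1(\Rd)$ and $H_0=I_{\alpha'}u_0$. By Lemma~\ref{lem:hit}, the finite signed measure $\int_Uu_0(z)\,\omega^z\,dz$ has a density $u_1\in L^1(D)$. Put $u=u_0\one_D+u_1$. By \eqref{eq:bal}, $I_{\alpha'}u=I_{\alpha'}u_0=h$ almost everywhere on $D$. Hence $u\in\cS$, and the map is onto. Its inverse is bounded, since $H_0$ may be chosen with $\|u\|_{L^1}\le\|u_0\|_{L^1}\lesssim\|h\|_{B^{\alpha'}_{1,1}(D)}$. \qed

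\section{Technical details}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:bdry}}\label{sec:bdry}

Choose accessible points $y_n\to y$, and put
\[
p=P(\cdot,y),\qquad p_n=P(0,y)M(\cdot,y_n)\in\cM .
\]
By (B) and the continuity of $M(x,\cdot)$ we have $p_n\to p$ pointwise. By Harnack's inequality the convergence is bounded on $B=B(0,1/2)$.

Fix a nonzero $\varphi\ge0$ in $C_c^\infty(B(0,1/4))$ and let $\rho=-L\varphi$. Then $\rho$ is bounded, and $\rho=\varphi*\nu\asymp w$ on $B^c$. By (A) and (B),
\[
\int p_n\rho=0,\qquad\int p\rho=-\rho(y).
\]
Therefore $\int_{B^c}(p_n-p)\rho\to\rho(y)$. Since $0\le(p-p_n)_+\le p$, we also have $\int_{B^c}(p-p_n)_+\rho\to0$. Now $|p_n-p|=(p_n-p)+2(p-p_n)_+$, hence $\int_{B^c}|p_n-p|\rho\to\rho(y)$. Consequently,
\[
[p]\le\limsup_n\|p-p_n\|\lesssim\rho(y)\lesssim w(y).\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:sweep}}\label{sec:sweep}

The set $U=T(\Int F)$ is open and bounded. Let $\pi$ be the exit distribution from $U$ of the isotropic $\alpha'$-stable process started at $Ty$. It is a probability measure on $U^c$. Since $\alpha'<d$, points are polar, and so $\pi(\{0\})=0$.

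Let $\varphi\in C_c^\infty(D)$ and $\psi=K\varphi$. The function $\psi$ vanishes in a neighborhood of $E\supset U$. It is smooth on $\Rd$, and it tends to zero at infinity together with all its derivatives. Hence $L\psi$ is also smooth and tends to zero at infinity with all its derivatives, and
\[
(-\Delta)^{\alpha'/2}L\psi=-\Delta\psi=0\quad\mbox{on }U .
\]
Dynkin's formula gives $L\psi(Ty)=\int L\psi\,d\pi$. Recall that $L\psi=(L\varphi)^\sharp$. If $\widetilde\pi$ is the image of $\pi$ under $T$, then the last equality becomes
\[
|y|^{d+\alpha}L\varphi(y)=\int|x|^{d+\alpha}L\varphi(x)\,\widetilde\pi(dx).
\]
We define $\eta_y(dx)=|y|^{-d-\alpha}|x|^{d+\alpha}\widetilde\pi(dx)$. This measure is carried by $\Rd\setminus\Int F=\overline D$, and $\ve_y-\eta_y$ is $\alpha$-harmonic in $D$. Since $|y|\ge1$, we have $\int w\,d\eta_y\le|y|^{-d-\alpha}\lesssim w(y)$. \qed

\subsection{Proof of Lemma~\ref{lem:cut}}\label{sec:cut}

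It is enough to have $|Lv_n|\lesssim1$ in place of $|Lv_n|\lesssim w$. Indeed, for $|z|\ge3$ the latter bound follows from $Lv_n=-v_n*\nu$.

\medskip\noindent\emph{Step 1: a local estimate.}
Fix $y\in E$ and $r>0$, and write $v=v'+v''$, where $v'=I(f\one_{B(y,8r)})$. Fix $\gamma$ with $(\alpha-1)_+<\gamma<\alpha\wedge1$. As $|f|\le1$, we have on $\Rd$
\[
|v'|\lesssim r^\alpha,\qquad|v'(x)-v'(z)|\lesssim r^{\alpha-\gamma}|x-z|^\gamma,\qquad\mbox{and}\quad|\nabla v'|\lesssim r^{\alpha-1}\ \mbox{ if }\alpha>1 .
\]
On $B(y,5r)$ the function $v''$ is smooth, and $|\nabla^kv''|\lesssim r^{\alpha-k}$ for integers $k>\alpha$. We let
\[
p(y,r)=\begin{cases}\nabla v''(y)&\mbox{if }\alpha=1,\\0&\mbox{if }\alpha\ne1,\end{cases}\qquad\qquad\ell(x)=p(y,r)\cdot(x-y).
\]
By assumption $v''(y)=-v'(y)$, and $\nabla v''(y)=-\nabla v'(y)$ if $\alpha>1$. Thus, for every $\alpha$,
\begin{equation}\label{eq:taylor}
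|\nabla^k(v''-\ell)|\lesssim r^{\alpha-k},\quad k=0,1,2,\qquad\mbox{and}\qquad|v-\ell|\lesssim r^\alpha\qquad\mbox{on }B(y,5r).
\end{equation}

Let $\varphi$ be smooth and supported in $B(y,2r)$, with $|\nabla^k\varphi|\lesssim r^{-k}$ for $k\le2$. We claim that
\begin{equation}\label{eq:local}
|L(\varphi\,(v-\ell))(z)|\lesssim(1+|z-y|/r)^{-d-\alpha}\quad\mbox{for a.e. }z\in\Rd .
\end{equation}
For the part $\varphi(v''-\ell)$ this follows from \eqref{eq:bump} and \eqref{eq:taylor}. For the part $\varphi v'$ and $|z-y|\ge4r$ we use $L(\varphi v')=-(\varphi v')*\nu$. For the remaining $z$ we use the product rule
\[
L(\varphi v')(z)=\varphi(z)Lv'(z)+v'(z)L\varphi(z)-\int(\varphi(x)-\varphi(z))(v'(x)-v'(z))\,\nu(x-z)\,dx,
\]
which holds in the sense of distributions by mollification of $v'$. The first two terms are bounded. So is the third, because $\alpha-1<\gamma<\alpha$ gives
\[
r^{\alpha-\gamma}\int\big(1\wedge|x|/r\big)\,|x|^{\gamma-d-\alpha}\,dx\lesssim1 .
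\]

\medskip\noindent\emph{Step 2: the cutoff.}
Let $0<r\le1/2$ and let $y_1,\ldots,y_N$ be a maximal $r$-separated subset of $E$. Fix a radial $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,3/2)$. Put $\zeta_i(x)=\zeta((x-y_i)/r)$ and
\begin{equation}\label{eq:phi}
\varphi_i=\zeta_i\prod_{j<i,\ |y_j-y_i|<4r}(1-\zeta_j),\qquad\chi_r=\sum_i\varphi_i=1-\prod_i(1-\zeta_i).
\end{equation}
Each $\varphi_i$ is a product of boundedly many factors, so $|\nabla^k\varphi_i|\le C_kr^{-k}$. The function $\chi_r$ equals $1$ near $E$ and vanishes at distance $2r$ or more from $E$.

If $\alpha\ne1$, then $\ell=0$. By \eqref{eq:taylor}, \eqref{eq:local} and \eqref{eq:sum} we get $|\chi_rv|\lesssim r^\alpha$ and $|L(\chi_rv)|\lesssim1$. The functions $v_n=\chi_{2^{-n}}v$ are then as required.

\medskip\noindent\emph{Step 3: a reflection.}
From now on $\alpha=1$. Since $|\nabla I(x)|\asymp|x|^{-d}$ and $|f|\le w$, we have
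\[
|p(y,R)-p(y,r)|\lesssim\log(R/r)\quad\mbox{for }R\ge r,\qquad|p(y,r)|\lesssim\log(2+1/r).
\]
Let $p_i=p(y_i,r)$, $\ell_i(x)=p_i\cdot(x-y_i)$, $t_i=1+|z-y_i|/r$ and $\delta=\dist(z,E)$. We apply \eqref{eq:taylor} at $y_i$ with radius $rt_i$, and at a point of $E$ nearest to $z$ with radius $\delta$. This gives
\begin{equation}\label{eq:zyg}
|v(z)-\ell_i(z)|\lesssim rt_i(1+\log t_i),\qquad|v(z)|\lesssim\delta\log(2+1/\delta).
\end{equation}

Fix $i$ with $p_i\ne0$ and consider the hyperplane $\Sigma=\{\ell_i=0\}$. The centers $y_j$ occurring in $\varphi_i$ satisfy $v(y_j)=0$ and $|y_j-y_i|<4r$. By \eqref{eq:taylor}, $|\ell_i(y_j)|\lesssim r$, that is, $\dist(y_j,\Sigma)\lesssim r/|p_i|$. Let $\widetilde\varphi_i$ be the product in \eqref{eq:phi} with each center replaced by its orthogonal projection on $\Sigma$. The center $y_i$ does not move, so $\widetilde\varphi_i$ is supported in $B(y_i,2r)$. Furthermore, $|\nabla^k(\varphi_i-\widetilde\varphi_i)|\lesssim r^{-k}/|p_i|$ for $k\le2$. By \eqref{eq:bump},
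\begin{equation}\label{eq:shift}
|L((\varphi_i-\widetilde\varphi_i)\ell_i)(z)|\lesssim t_i^{-d-1}.
\end{equation}

Since $\zeta$ is radial, $\theta=\widetilde\varphi_i\ell_i$ is odd with respect to the reflection in $\Sigma$. Thus $\int\theta=0$, and $L\theta=0$ on $\Sigma$. We have $|\nabla^k\theta|\lesssim|p_i|r^{1-k}$ for $k\le3$. The vanishing mean improves the decay in \eqref{eq:bump} by one power, and so does differentiation:
\[
|L\theta(z)|+r|\nabla L\theta(z)|\lesssim|p_i|\,t_i^{-d-2}.
\]
If $\dist(z,\Sigma)\ge r$, we use the bound for $L\theta$. Otherwise we integrate the bound for $\nabla L\theta$ along the segment from $\Sigma$ to $z$. In both cases
\[
|L\theta(z)|\lesssim r^{-1}|\ell_i(z)|\,t_i^{-d-2}.
\]
Combining this with \eqref{eq:local}, \eqref{eq:zyg} and \eqref{eq:shift}, we obtain
\[
|L(\varphi_iv)(z)|\lesssim t_i^{-d-1}(1+\log t_i)+r^{-1}|v(z)|\,t_i^{-d-2}.
\]
By \eqref{eq:local} this also holds if $p_i=0$. We sum over $i$, using \eqref{eq:sum} with $t=1+\delta/r$ and \eqref{eq:zyg}:
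\begin{equation}\label{eq:one}
|L(\chi_rv)(z)|\lesssim1+\log(2+1/\delta)\,\min\{\delta/r,\ r/\delta\}.
\end{equation}
For $\delta=0$ the second term is absent.

\medskip\noindent\emph{Step 4: averaging over scales.}
Let $S_n=\sum_{j=1}^n1/j$ and
\[
v_n=\frac1{S_n}\sum_{j=1}^n\frac1j\,\chi_{2^{-j}}v .
\]
Then $v_n=v$ near $E$. By \eqref{eq:zyg}, $|\chi_{2^{-j}}v|\lesssim j2^{-j}$, so $|v_n|\lesssim1/S_n\to0$. If $\delta\ge1$, then \eqref{eq:one} gives $|Lv_n(z)|\lesssim1$ at once. If $2^{-k}\le\delta<2^{1-k}$ with $k\ge1$, then
\[
|Lv_n(z)|\lesssim1+\sum_{j\ge1}\frac kj\,2^{-|j-k|}\lesssim1,
\]
because $k/j\le1+|j-k|$. \qed

\subsection{Proof of Lemma~\ref{lem:besov}}\label{sec:besov}

In this section $\delta(x)=\dist(x,F)$. Let $u\in\cS$ and
\[
J(r)=\int_{\delta>r}|u|\,(r/\delta)^\alpha\,dx .
\]
Summing a geometric series under the integral, we get
\begin{equation}\label{eq:J}
\sum_{j\in\mathbb Z}J(a2^{-j})\lesssim\|u\|_{L^1}\quad\mbox{uniformly in }a>0 .
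\end{equation}
Let $\Lambda\ge2$ be a constant to be chosen below. We call $\psi:D\to[-1,1]$ \emph{$r$-admissible} if its Lipschitz constant is at most $1/r$ and $\psi=0$ on $\{\delta\ge\Lambda r\}$. We put
\[
N(r)=\sup\Big\{\Big|\int_Du\psi\Big|:\ \psi\mbox{ is $r$-admissible}\Big\}\le\|u\|_{L^1}.
\]

\medskip\noindent\emph{Step 1: a contraction.}
We claim that there are $\vartheta,q,a\in(0,1)$ such that
\begin{equation}\label{eq:contr}
N(r)\le\vartheta N(qr)+CJ(ar),\qquad0<r\le r_0 .
\end{equation}
Let $\psi$ be $r$-admissible and let $\rho=r/A$, where $A\ge1$ will be large. Take a maximal $\rho$-separated set $\{y_i\}\subset\partial D$ and balls $B(a_i,\kappa\rho)\subset D\cap B(y_i,\rho)$. Fix a nonzero $\varphi\ge0$ in $C_c^\infty(B(0,\kappa/4))$, and put $\varphi_i(x)=\rho^\alpha\varphi((x-a_i)/\rho)\in C_c^\infty(D)$. By \eqref{eq:bump} and \eqref{eq:sum},
\begin{equation}\label{eq:pores}
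\sum_i\big(|L\varphi_i|+\rho|\nabla L\varphi_i|\big)\lesssim(1+\delta/\rho)^{-\alpha}.
\end{equation}
Consider the layer $Y=\{x\in D:\delta(x)\le\kappa\rho/2\}$. If $x\in Y$, then $|x-a_i|\ge\kappa\rho/2$ for all $i$, and $|x-a_i|\le3\rho$ for some $i$. Hence every $-L\varphi_i=\varphi_i*\nu$ is positive on $Y$. Multiplying $\varphi$ by a constant, we can arrange that
\[
0<c\le-\sum_iL\varphi_i\le1\quad\mbox{on }Y .
\]
The constants here do not depend on $A$ or $\Lambda$.

Let $\psi_1=\psi+\sum_i\psi(a_i)L\varphi_i$. Since $u$ is $\alpha$-harmonic, $\int u\psi_1=\int u\psi$. We write
\[
\psi_1=\psi\Big(1+\sum_iL\varphi_i\Big)+\sum_i(\psi(a_i)-\psi)\,L\varphi_i
\]
and note that $|\psi(a_i)-\psi(x)|\le2(|x-a_i|/r)^{\alpha/2}$. By \eqref{eq:bump} and \eqref{eq:sum}, $|\psi_1|\le1-c+CA^{-\alpha/2}$ on $Y$. We fix $A$ so large that $|\psi_1|\le\vartheta:=1-c/2$ on $Y$.

Let $\xi=1\wedge(2-4\delta/(\kappa\rho))_+$. By \eqref{eq:pores}, the function $\xi\psi_1/\vartheta$ has Lipschitz constant at most $C_1/\rho$, where $C_1\ge2$ does not depend on $\Lambda$. It is bounded by $1$ and vanishes off $Y$. We choose $\Lambda=C_1$, and then $\xi\psi_1/\vartheta$ is $(\rho/C_1)$-admissible. The remainder $(1-\xi)\psi_1$ vanishes where $\delta\le\kappa\rho/4$. It is bounded by $C(\rho/\delta)^\alpha$, by \eqref{eq:pores} and because $\psi=0$ where $\delta\ge\Lambda A\rho$. This proves \eqref{eq:contr} with $q=1/(AC_1)$ and $a=\kappa/(4A)$.

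Since $N$ is bounded, iteration gives $N(r)\lesssim\sum_{k\ge0}\vartheta^kJ(aq^kr)$ for $r\le r_0$. By \eqref{eq:J},
\begin{equation}\label{eq:N}
\sum_{j\ge1}N(2^{-j})\lesssim\|u\|_{L^1}.
\end{equation}

\medskip\noindent\emph{Step 2: the Littlewood--Paley pieces.}
Let $j\ge1$, $r=2^{-j}$ and $|b|\le1$. The symbol of $\Delta_j$ is supported in an annulus, so $\Delta_jb=L\beta$ for a smooth $\beta$ with $|\nabla^k\beta|\le C_kr^{\alpha-k}$. Take a smooth $\chi$ such that $\chi=1$ on $\{\delta\le r\}$, $\chi=0$ on $\{\delta\ge2r\}$ and $|\nabla^k\chi|\le C_kr^{-k}$. As $D$ is bounded, $(1-\chi)\beta\in C_c^\infty(D)$. Therefore
\[
\int(\Delta_ju)\,b=\int uL\beta=\int u\psi,\qquad\mbox{where }\psi=L(\chi\beta).
\]
We have $|\psi|+r|\nabla\psi|\lesssim(1+\delta/r)^{-\alpha}$. For $\delta\le4r$ this follows from the bounds on the derivatives of $\chi\beta$, and for $\delta>4r$ from $\psi=-(\chi\beta)*\nu$. Hence $\chi\psi$ is a bounded multiple of an $r$-admissible function, and $|(1-\chi)\psi|\lesssim\one_{\delta>r}(r/\delta)^\alpha$. Taking the supremum over $b$, we get
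\[
\|\Delta_ju\|_{L^1}\lesssim N(2^{-j})+J(2^{-j}).
\]
The lemma follows from \eqref{eq:J}, \eqref{eq:N} and $\|\Delta_0u\|_{L^1}\lesssim\|u\|_{L^1}$. \qed

\subsection{Proof of Lemma~\ref{lem:hit}}\label{sec:hit}

The argument is standard, cf.\ \cite[Lemma~6]{B97} and \cite{Wu}. No point of $\partial D$ is a density point of $\partial D$, so $\partial D$ is a null set. Consider the $\alpha'$-stable process started at $Y_0=z$. As long as $Y_k\notin\overline D$, let $Y_{k+1}$ be its position upon the subsequent exit from $B(Y_k,\dist(Y_k,D)/2)$. By M.~Riesz' formula for the Poisson kernel of a ball, each step has an absolutely continuous distribution. The same formula and $\kappa$-fatness show that $Y_{k+1}\in D$ with conditional probability at least $c>0$ whenever $\dist(Y_k,D)\le r_0$.

Suppose that the process hits $\overline D$ but the chain $(Y_k)$ never stops. Then the exit times increase to a finite limit, so $Y_k$ converges, and therefore $\dist(Y_k,D)\to0$. By the lower bound just stated, this event has probability zero. Thus the hitting position is almost surely one of the $Y_k$, $k\ge1$, and $\omega^z$ is absolutely continuous. \qed

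\subsection{Proof of Corollary~\ref{cor:reg}}

We extend $f$ to $F$ by
\[
f(y)=-\int_DQ(x,y)f(x)\,dx .
\]
By \eqref{eq:Q}, $|f|\lesssim w$ on $\Rd$. By Fubini's theorem, $\int Q[g]f=0$ for all $g\in L^1(F,w)$. By assumption, $\int mf=0$ for all $m\in\cM$. Hence \eqref{eq:proj} gives $\int uf=0$ for every nonnegative $u\in\cH$. Taking $u=I(\cdot-y)$, we see that $If=0$ on $F$.

For $x\in D$ we have $G(x,z)=I(x-z)-\int_FI(a-z)\,\omega_D^x(da)$, where $\omega_D^x$ is the $\alpha$-harmonic measure of $D$. Also, $G(x,\cdot)=0$ almost everywhere on $F$ \cite[Section~2]{BKK}. Therefore
\[
v(x)=If(x)-\int_FIf\,d\omega_D^x=If(x),\qquad x\in D .
\]
Thus $v=If$ on $\Rd$, and $|Lv|=|f|\lesssim w$. \qed

\begin{thebibliography}{99}

\bibitem{Ab} N.~Abatangelo, Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian, \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 5555--5607.

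\bibitem{AJS} N.~Abatangelo, S.~Jarohs and A.~Salda\~na, Integral representation of solutions to higher-order fractional Dirichlet problems on balls, \emph{Commun. Contemp. Math.} 20 (2018), 1850002.

\bibitem{Ah} L.~V.~Ahlfors, Finitely generated Kleinian groups, \emph{Amer. J. Math.} 86 (1964), 413--429.

\bibitem{Be} L.~Bers, An approximation theorem, \emph{J. Analyse Math.} 14 (1965), 1--4.

\bibitem{B97} K.~Bogdan, The boundary Harnack principle for the fractional Laplacian, \emph{Studia Math.} 123 (1997), 43--80.

\bibitem{B99} K.~Bogdan, Representation of $\alpha$-harmonic functions in Lipschitz domains, \emph{Hiroshima Math. J.} 29 (1999), 227--243.

\bibitem{BB} K.~Bogdan and T.~Byczkowski, Potential theory for the $\alpha$-stable Schr\"odinger operator on bounded Lipschitz domains, \emph{Studia Math.} 133 (1999), 53--92.

\bibitem{BDL} K.~Bogdan, B.~Dyda and T.~Luks, On Hardy spaces of local and nonlocal operators, \emph{Hiroshima Math. J.} 44 (2014), 193--215.

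\bibitem{BKK} K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki, Estimates and structure of $\alpha$-harmonic functions, \emph{Probab. Theory Related Fields} 140 (2008), 345--381.

\bibitem{BSS} K.~Bogdan, B.~Siudeja and A.~St\'os, Martin kernel for fractional Laplacian in narrow cones, \emph{Potential Anal.} 42 (2015), 839--859.

\bibitem{BZ} K.~Bogdan and T.~\.Zak, On Kelvin transformation, \emph{J. Theoret. Probab.} 19 (2006), 89--120.

\bibitem{CS} Z.-Q.~Chen and R.~Song, Martin boundary and integral representation for harmonic functions of symmetric stable processes, \emph{J. Funct. Anal.} 159 (1998), 267--294.

\bibitem{CFR} R.~Colombo, X.~Fern\'andez-Real and X.~Ros-Oton, The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability, arXiv:2607.14909 (2026).

\bibitem{Gr} G.~Grubb, Local and nonlocal boundary conditions for $\mu$-transmission and fractional elliptic pseudodifferential operators, \emph{Anal. PDE} 7 (2014), 1649--1682.

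\bibitem{He} L.~I.~Hedberg, Approximation in the mean by solutions of elliptic equations, \emph{Duke Math. J.} 40 (1973), 9--16.

\bibitem{La} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, 1972.

\bibitem{MR} K.~Michalik and M.~Ryznar, Hardy spaces for $\alpha$-harmonic functions in regular domains, \emph{Math. Z.} 265 (2010), 173--186.

\bibitem{Sa} M.~Sakai, \emph{Quadrature Domains}, Lecture Notes in Math. 934, Springer, 1982.

\bibitem{SW} R.~Song and J.-M.~Wu, Boundary Harnack principle for symmetric stable processes, \emph{J. Funct. Anal.} 168 (1999), 403--427.

\bibitem{Wu} J.-M.~Wu, Harmonic measures for symmetric stable processes, \emph{Studia Math.} 149 (2002), 281--293.

\end{thebibliography}

\end{document}
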